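# A short proof of controllability of Boussinesq flows by finitely many localized forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rissel proved that the Boussinesq system on the two-dimensional torus is approximately controllable by finitely many forces supported in any given open set. We give a short proof that controls velocity and temperature together, by one linear density statement and one energy estimate. The forces are explicit, and 41 of them suffice for every control region.

## 1. The result

Let $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, and let $\omega\subset\mathbb T^2$ be open and nonempty. We consider

$$
\begin{aligned}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p&=\theta e_2+f+\xi,\qquad \operatorname{div}u=0,\\
\partial_t\theta-\tau\Delta\theta+u\cdot\nabla\theta&=g+\eta,
\end{aligned}
\tag{1}
$$

with controls $\xi,\eta$ supported in $\omega$. Write $z=(u,\theta)$ and $h=(f,g)$. Let $X^k$ be the space of pairs $(u,\theta)$ of class $H^k$ with $\operatorname{div}u=0$ and $\int\theta=0$. It carries the $H^k$ norm $\|\cdot\|_k$. The mean of $u$ is unrestricted.

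We use the classical well-posedness of (1), as does [R]; see [FMT, T]. Suppose that $k\ge2$, that $h\in L^2(0,T;X^{k-1})$, and that the controls are smooth with $\int\eta\,dx=0$. Then every initial state $z_0\in X^0$ gives a unique Leray–Hopf solution. It lies in $C([t,T];X^k)\cap L^2(t,T;X^{k+1})$ for every $t>0$, and also for $t=0$ if $z_0\in X^k$.

**Theorem 1.** *There are spaces $\mathscr F_u\subset C_c^\infty(\omega;\mathbb R^2)$ and $\mathscr F_\theta\subset\{\eta\in C_c^\infty(\omega):\int\eta=0\}$, depending only on $\omega$, with*

$$\dim\mathscr F_u\le33,\qquad\dim\mathscr F_\theta\le8,$$

*and with the following property. Let $\nu,\tau,T,\varepsilon>0$, let $k\ge2$ be an integer, and let $h\in L^2(0,T;X^{k-1})$ and $z_1\in X^k$.*

*(a) For every initial state $z_0\in X^k$ there is $\delta_0\in(0,T)$ such that, for every $\delta\in(0,\delta_0)$, some control in $C_c^\infty((0,\delta);\mathscr F_u\times\mathscr F_\theta)$ gives $\|z(\delta)-z_1\|_k<\varepsilon$.*

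*(b) For every initial state $z_0\in X^0$, some control in $C_c^\infty((0,T);\mathscr F_u\times\mathscr F_\theta)$ gives $\|z(T)-z_1\|_k<\varepsilon$.*

Rissel's main theorem [R, Theorem 1.1] follows from (a) with $k=m+1$ and $z_1=(u_0,\theta_1)$. His Corollary 1.2 follows from (b). For its cases $k=0,1$, approximate the target by a smooth one and use $k=2$.

### Previous work

For the Navier–Stokes equations, Agrachev and Sarychev [AS] proved approximate controllability by finitely many forces that are not localized. Coron and Fursikov [CF] and Fursikov and Imanuvilov [FI] used localized forces from an infinite-dimensional space; [FI] also treats (1). Agrachev [A, Problem VII] asked whether both restrictions can be imposed at once. Nersesyan and Rissel [NR1, NR2] obtained localized controls that are degenerate but not finite-dimensional, for special $\omega$.

To my knowledge, the only previous proof for (1) under both restrictions is that of [R]. It combines:

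- a transport controllability theorem from [NR1], based on observable families;
- a flushing lemma from [FI], followed by a time discretization of the flushing flow and a construction that moves small squares onto exact translates in $\omega$;
- a localization of the observable flow, and Coron's return method;
- for the velocity, two further scaling limits from [NR2] and a saturation argument in Fourier space.

The dimension bounds in [R] depend on $\omega$, except when $\mathbb T^2\setminus\omega$ is simply connected.

### What is new

Of these ingredients we keep only the return method [C]. As in [N], we use it as a linear test for finite-dimensional forcing. From [R] we take the observation that a finite-dimensional family of flows which are potential outside $\omega$ can be sustained by finitely many localized forces.

The simplification comes from letting the reference flow depend on the target. It is assembled from nine fixed vector fields, run forwards or backwards in any order. The directions reachable by the linearized system then form a subspace invariant under a group, in the spirit of saturation in geometric control [AS]. We show that this subspace is dense using four bump functions, local affine flows and the Weierstrass function $\wp$. No controllability result is quoted.

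The proof also gives explicit control spaces of bounded dimension for every $\omega$. It does not use buoyancy, so it applies to the Navier–Stokes equations as well (Remark 5).

**Notation.** We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$. The Leray projection $P$ annihilates gradients and fixes divergence-free fields, including constants. It preserves the curl and is an orthogonal projection in every $H^k$. On pairs we set $P(\xi,\eta)=(P\xi,\eta)$. Recall that

$$v\cdot\nabla v=(\operatorname{curl}v)\,v^\perp+\tfrac12\nabla|v|^2.\tag{2}$$

## 2. The control spaces

Put $Q_a=(-a,a)^2$. After a translation, we may fix $a\in(0,1)$ with $Q_{3a}\subset\omega$. Write $Q=Q_a$. Choose $\chi\in C_c^\infty(Q_{3a})$ equal to $1$ on $Q_{2a}$, and a nonnegative $\chi_0\in C_c^\infty(Q)$ equal to $1$ near $0$.

### Four bump functions

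**Lemma 2.** *There are $\varphi_1,\dots,\varphi_4\in C_c^\infty(Q)$ such that every $\psi\in C_c^\infty(Q)$ is a $C^\infty$ limit of linear combinations of the translates $\varphi_i(\cdot-b)$, $b\in Q$.*

This is a variant of a lemma of Dixmier and Malliavin [DM]. We prove it directly.

*Proof.* We work in $\mathbb R^2$ and dilate so that $[0,1]^2\subset Q$. In this proof only, $\delta$ denotes the Dirac mass at $0\in\mathbb R$.

Take a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $n\ge1$ put

$$E_n(t)=4^ne^{-4^nt}\beta(2^nt)\mathbf 1_{t>0},\qquad \rho_n(t)=2^ne^{-4^nt}\beta'(2^nt).$$

Both are supported in $[0,2^{-n}]$, and

$$(1+4^{-n}\partial)E_n=\delta+\rho_n.$$

On the support of $\rho_n$ we have $4^nt\ge2^{n-1}$, so $\sum_n\|\rho_n\|_{C^l}<\infty$ for every $l$. Define

$$\pi_N=(\delta+\rho_1)*\cdots*(\delta+\rho_N),\qquad \mu_N=E_{N+1}*E_{N+2}*\cdots.$$

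The measures $\pi_N$ have uniformly bounded total variation, and $\pi_N-\pi_{N-1}=\pi_{N-1}*\rho_N$. Hence $\pi_N-\delta$ converges in $C^\infty$ to a function $\phi_2$ supported in $[0,1]$.

Up to the factor $\prod_{n>N}\int E_n=\prod_{n>N}(1+\int\rho_n)$, the measure $\mu_N$ is the law of a sum of independent random variables with values in $[0,2^{-n}]$, $n>N$. So $\mu_N$ is a well-defined positive measure on $[0,2^{-N}]$, and its mass tends to $1$.

Set $\phi_1=\mu_0$ and $D_N=\prod_{n\le N}(1+4^{-n}\partial)$. Then $D_N\phi_1=\pi_N*\mu_N$ is a finite measure for every $N$. The Fourier transform of $\phi_1$ therefore decays faster than any power, and $\phi_1$ is smooth. Moreover,

$$\sigma_N:=D_N\phi_1-\phi_2=\mu_N+\big[(\pi_N-\delta)*\mu_N-\phi_2\big],$$

where the bracket is supported in $[0,1]$ and tends to $0$ uniformly. Thus $\psi*(\sigma_N\otimes\sigma_N)\to\psi$ in $C^\infty$.

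Let $\varphi_1,\dots,\varphi_4$ be the four products $\phi_i(x_1)\phi_j(x_2)$. Moving the derivatives in $D_N$ onto $\psi$ gives

$$\psi*(\sigma_N\otimes\sigma_N)=\sum_{i=1}^4\int_Q\psi_{i,N}(b)\,\varphi_i(\cdot-b)\,db,\qquad\psi_{i,N}\in C_c^\infty(Q).$$

The Riemann sums of these integrals converge in $C^\infty$. ∎

### Nine vector fields

Let $U_1,\dots,U_5$ be the fields $\nabla^\perp(\chi q)$ with $q=-x_2,\ x_1,\ x_1^2,\ x_1x_2,\ x_2^2$, in this order. On $Q_{2a}$,

$$U_1=e_1,\qquad U_2=e_2,\qquad U_j(x)=M_jx\quad(j=3,4,5),$$

where $M_3,M_4,M_5$ form a basis of the traceless $2\times2$ matrices. Put $\xi_j=U_j$ for $j\le5$.

Let $\wp=\wp(x_1+ix_2)$ be the Weierstrass function of the lattice $2\pi(\mathbb Z+i\mathbb Z)$. Its only pole on $\mathbb T^2$ is $0$. Let $q_6,q_7,q_8,q_9$ be $\wp,\ i\wp,\ \wp',\ i\wp'$. For $j=6,\dots,9$ put

$$U_j=\nabla^\perp\big((1-\chi_0)\operatorname{Re}q_j\big),\qquad \xi_j=U_j-\nabla\big((1-\chi_0)\operatorname{Im}q_j\big).$$

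These fields are smooth on $\mathbb T^2$. The Cauchy–Riemann equations say that $\nabla^\perp\operatorname{Re}q_j=\nabla\operatorname{Im}q_j$. So for $j\ge6$, both $\xi_j$ and $\operatorname{curl}U_j=\operatorname{curl}\xi_j$ are supported in $Q$.

All nine fields $U_j$ are divergence-free and satisfy $U_j=P\xi_j$. Let $\Phi^j_t$ be the flow of $U_j$. Let $\Gamma$ be the group of area-preserving diffeomorphisms generated by the $\Phi^j_t$ with $6\le j\le9$ and $t\in\mathbb R$.

**Lemma 3.** *The open sets $\Phi(Q)$, $\Phi\in\Gamma$, cover $\mathbb T^2$.*

*Proof.* Outside $Q$, the fields $U_6,U_7$ are orthogonal and of length $|\wp'|$, and $U_8,U_9$ are orthogonal and of length $|\wp''|$. The elliptic function $\wp'$ has order three and vanishes at the three half-periods, so its zeros are simple. Hence at each $x\notin Q$ two of the four fields, say $U_i$ and $U_j$, are linearly independent. By the inverse function theorem, the points $\Phi^i_s\Phi^j_t(x)$ fill a neighbourhood of $x$.

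The complement of $\bigcup_\Phi\Phi(Q)$ is closed, $\Gamma$-invariant and disjoint from $Q$. By the previous paragraph it is also open. Since $\mathbb T^2$ is connected, it is empty. ∎

### The forces

Let $K$ be the set of the fourteen pairs

$$(\nabla^\perp\varphi_i,0),\qquad(\chi_0e_l,0),\qquad(0,\partial_l\varphi_i),\qquad 1\le i\le4,\quad l=1,2.$$

Let $\mathscr F_\theta$ be the span of the eight functions $\partial_l\varphi_i$. Let $\mathscr F_u$ be the span of the six fields $\nabla^\perp\varphi_i$, $\chi_0e_l$ and the twenty-seven fields

$$\xi_j,\qquad(\operatorname{curl}U_j)\,U_j^\perp,\qquad\Delta U_j=\nabla^\perp\operatorname{curl}U_j,\qquad1\le j\le9.$$

All of these are smooth and compactly supported in $\omega$.

## 3. The linear density statement

Put $B\big((u,\theta),(v,\vartheta)\big)=\big(P(u\cdot\nabla v),\,u\cdot\nabla\vartheta\big)$. For a smooth divergence-free field $U$, the linearization of $z\mapsto B(z,z)$ at $(U,0)$ is

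$$L_U(v,\vartheta)=\big(P(U\cdot\nabla v+v\cdot\nabla U),\ U\cdot\nabla\vartheta\big).$$

Leibniz's rule and $\operatorname{div}U=0$ give the usual transport estimate

$$|\langle L_Uy,y\rangle_k|\le C_k\|U\|_{C^{k+1}}\|y\|_k^2,\qquad y\in X^{k+1}.\tag{3}$$

Thus the equation $\partial_ty+L_{U_j}y=0$ defines a strongly continuous group $S_j(t)$ on every $X^k$, and smooth data give smooth solutions. Let $\mathcal G$ be the group generated by all $S_j(t)$ with $1\le j\le9$ and $t\in\mathbb R$.

These operators act separately on velocity and temperature, and we use the same letters for their components. We need two formulas for the velocity component:

$$L_U\nabla^\perp\psi=\nabla^\perp(U\cdot\nabla\psi)+2P(\nabla^\perp\psi\cdot\nabla U),\tag{4}$$

$$L_Uv=P\big((\operatorname{curl}v)\,U^\perp+(\operatorname{curl}U)\,v^\perp\big).\tag{5}$$

The first follows from the identity $U\cdot\nabla v-v\cdot\nabla U=\nabla^\perp(U\cdot\nabla\psi)$, valid for $v=\nabla^\perp\psi$ and $\operatorname{div}U=0$. The second is the polarization of (2).

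**Proposition 4.** *The space $\mathcal R=\operatorname{span}\{SP\kappa:\ S\in\mathcal G,\ \kappa\in K\}$ is dense in $X^k$.*

*Proof.* Each element of $K$ has only one nonzero component. So the closure of $\mathcal R$ is a product $R_u\times R_\theta$ of closed $\mathcal G$-invariant subspaces.

We use the following elementary fact.

$(*)$ Every $\psi\in C_c^\infty(Q)$ of mean zero equals $\partial_1\psi_1+\partial_2\psi_2$ for some $\psi_1,\psi_2\in C_c^\infty(Q)$.

To see this, take $\lambda\in C_c^\infty(-a,a)$ of integral $1$ and put $m(x_2)=\int\psi\,dx_1$. Then integrate $\psi-\lambda(x_1)m(x_2)$ in $x_1$, and $\lambda(x_1)m(x_2)$ in $x_2$.

*Step 1: translations.* Let $j\in\{1,2\}$, let $\psi\in C_c^\infty(Q_{2a})$, and put $\psi^t=\psi(\cdot-te_j)$. Recall that $U_j=e_j$ on $Q_{2a}$. So as long as the support of $\psi^t$ stays in $Q_{2a}$, the pair $y=(\nabla^\perp\psi^t,\partial_l\psi^t)$ solves $\partial_ty+L_{U_j}y=0$.

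Hence, for $b\in Q$, the operator $S_2(b_2)S_1(b_1)$ translates $(\nabla^\perp\varphi_i,\partial_l\varphi_i)$ by $b$. Lemma 2 now gives

$$\nabla^\perp\psi\in R_u\quad\text{and}\quad\partial_1\psi,\ \partial_2\psi\in R_\theta\qquad\text{for all }\psi\in C_c^\infty(Q).\tag{6}$$

*Step 2: all temperatures.* By (6) and $(*)$, $R_\theta$ contains every function of mean zero in $C_c^\infty(Q)$. On temperatures, $S_j(t)$ is composition with the area-preserving map $\Phi^j_{-t}$. So $R_\theta$ contains every function of mean zero in $C_c^\infty(\Phi(Q))$, for each $\Phi\in\Gamma$.

Any smooth function of mean zero on $\mathbb T^2$ is $\operatorname{div}w$ for a smooth field $w$. Splitting $w$ by a finite partition of unity subordinate to the cover of Lemma 3 shows that $\operatorname{div}w\in R_\theta$.

*Step 3: fields supported in $Q$.* Let $W$ be the space of smooth vector fields $w$ with $Pw\in R_u$. Let $\psi\in C_c^\infty(Q)$ and $j\in\{3,4,5\}$. Differentiating $S_j(t)\nabla^\perp\psi\in R_u$ at $t=0$ gives $L_{U_j}\nabla^\perp\psi\in R_u$. By (4) and (6), it follows that $M_j\nabla^\perp\psi\in W$.

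Also $\nabla^\perp\psi\in W$, so $M\nabla^\perp\psi\in W$ for every $2\times2$ matrix $M$. In particular, $(\partial_i\psi)e_l\in W$ for $i,l\in\{1,2\}$. By $(*)$, $W$ contains every field of mean zero in $C_c^\infty(Q;\mathbb R^2)$. It also contains $\chi_0e_1$ and $\chi_0e_2$, by the definition of $K$. Therefore

$$C_c^\infty(Q;\mathbb R^2)\subset W.\tag{7}$$

*Step 4: all velocities.* Let $\Phi^*w=(D\Phi)^{\mathsf T}(w\circ\Phi)$ be the pull-back of $w$, viewed as a one-form. We claim that $\Phi^*W\subset W$ for every $\Phi\in\Gamma$.

Let $w\in W$ and $j\ge6$. By Cartan's formula, $w(t)=(\Phi^j_{-t})^*w$ solves

$$\partial_tw(t)+(\operatorname{curl}w(t))\,U_j^\perp+\nabla\big(U_j\cdot w(t)\big)=0.$$

Apply $P$ and use (5). The field $v(t)=Pw(t)$ satisfies

$$\partial_tv+L_{U_j}v=P\big((\operatorname{curl}U_j)\,v^\perp\big).$$

Since $\operatorname{curl}U_j$ is supported in $Q$, the right side lies in $R_u$ at every time, by (7). The space $R_u$ is closed and invariant under $S_j$, and it contains $v(0)$. Duhamel's formula therefore gives $v(t)\in R_u$ for all $t\in\mathbb R$. This proves the claim.

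If a smooth field $w$ is supported in $\Phi(Q)$, then $\Phi^*w$ is supported in $Q$. By (7) and the claim, $w=(\Phi^{-1})^*\Phi^*w\in W$. By Lemma 3 and a partition of unity, $W$ contains every smooth field. Thus $R_u\times R_\theta$ contains all smooth elements of $X^k$, and so equals $X^k$. ∎

Rissel's Theorem 1.1 leaves the velocity unchanged, so it needs only Steps 1 and 2.

## 4. Proof of Theorem 1

We may assume $\varepsilon<1$. Both parts follow from one statement.

**Claim.** *For every $z_*\in X^k$ there is $\delta_0\in(0,T)$ with the following property. On every interval $[t_0,t_0+\delta]\subset[0,T]$ with $0<\delta<\delta_0$, there is a control in $C_c^\infty((t_0,t_0+\delta);\mathscr F_u\times\mathscr F_\theta)$ for which*

$$\|z(t_0)-z_*\|_k<\delta_0\quad\Longrightarrow\quad\|z(t_0+\delta)-z_1\|_k<\varepsilon.$$

For (a), take $z_*=z_0$ and $t_0=0$. For (b), let $z_*$ be the value at time $T$ of the uncontrolled solution starting from $z_0$. That solution is continuous in $X^k$ on $(0,T]$, so for small $\delta$ it is within $\delta_0$ of $z_*$ at time $t_0=T-\delta$. Use no control until $t_0$, and then apply the Claim.

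We now prove the Claim.

### Step 1: the linear system

By Proposition 4, choose $d\in\mathcal R$ with $\|z_*+d-z_1\|_k<\varepsilon/3$. Consider

$$\partial_sZ+L_{U(s)}Z=P\zeta(s),\qquad0\le s\le1.\tag{8}$$

We allow two kinds of move on a subinterval of $[0,1]$. In both, $\alpha$ is a smooth real function compactly supported in the interior of that subinterval.

- A *stir* has $U=\alpha(s)U_j$ and $\zeta=0$. It sends $Z$ to $S_j(\int\alpha)Z$.
- A *kick* has $U=0$ and $\zeta=\alpha(s)\kappa$, with $\kappa\in K$. It sends $Z$ to $Z+(\int\alpha)P\kappa$.

Every element of $\mathcal G$ is a finite product of stirs. Applying $S^{-1}$, then a kick, then $S$ sends $Z$ to $Z+c\,SP\kappa$, where $c\in\mathbb R$ is arbitrary. The vector $d$ is a finite sum of such increments. So finitely many consecutive moves define smooth $U$ and $\zeta$, vanishing near $s=0$ and $s=1$, such that every solution of (8) satisfies

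$$Z(1)=Z(0)+d.$$

Fix these $U$ and $\zeta$. Let $Z$ solve (8) with a smooth initial value $Z_0\in X^k$, to be chosen below.

### Step 2: the control

Put $s=(t-t_0)/\delta$. During a kick, use $(\xi,\eta)=\delta^{-1}\alpha(s)\kappa$. During a stir, use $\eta=0$ and

$$\xi=\delta^{-2}\alpha'(s)\,\xi_j+\delta^{-2}\alpha(s)^2(\operatorname{curl}U_j)\,U_j^\perp-\delta^{-1}\nu\,\alpha(s)\,\Delta U_j.$$

This control belongs to $C_c^\infty((t_0,t_0+\delta);\mathscr F_u\times\mathscr F_\theta)$.

With $A(u,\theta)=(\nu\Delta u+P(\theta e_2),\,\tau\Delta\theta)$, system (1) reads

$$\partial_tz-Az+B(z,z)=h+P(\xi,\eta).$$

By (2) and $P\xi_j=U_j$, the pair $\bar z(t)=\delta^{-1}(U(s),0)$ satisfies

$$\partial_t\bar z-A\bar z+B(\bar z,\bar z)=P(\xi,\eta)-\delta^{-1}P\zeta(s).$$

Define $r$ by $z(t)=\bar z(t)+Z(s)+r(t)$. Subtracting the last two equations and using (8), we obtain

$$\partial_tr-Ar+\delta^{-1}L_{U(s)}r=h+AZ-B(Z+r,Z+r),\qquad r(t_0)=z(t_0)-Z_0.\tag{9}$$

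### Step 3: the energy estimate

For $k\ge2$ the space $H^k$ is an algebra. Writing the transport terms in divergence form therefore gives

$$\|B(y,y)\|_{k-1}\le C\|y\|_k^2.$$

So, as long as $\|r\|_k\le1$, the right side of (9) has $H^{k-1}$ norm at most $\|h\|_{k-1}+C$, where $C$ depends only on $Z,\nu,\tau,k$. We also have $\langle Ar,r\rangle_k\le-c\|r\|_{k+1}^2+C\|r\|_k^2$ for some $c>0$.

Pair (9) with $r$ in $H^k$, use (3), and absorb $\|r\|_{k+1}$ by Young's inequality. As long as $\|r\|_k\le1$, this gives

$$\frac{d}{dt}\|r\|_k^2\le\frac{C_1}{\delta}\|r\|_k^2+C_2\big(1+\|h\|_{k-1}^2\big).$$

Here $C_1\ge0$ depends only on $U$ and $k$, so it does not depend on $Z_0$. The constant $C_2$ depends only on $Z,\nu,\tau,k$. The time interval has length $\delta$, so Gronwall's lemma yields

$$\|r(t)\|_k^2\le e^{C_1}\Big(\|z(t_0)-Z_0\|_k^2+C_2\int_{t_0}^{t_0+\delta}\big(1+\|h\|_{k-1}^2\big)\,dt'\Big).\tag{10}$$

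Put $\gamma=e^{-C_1/2}\varepsilon/9$. First choose the smooth state $Z_0$ with $\|Z_0-z_*\|_k<\gamma$. This fixes $C_2$. Then choose $\delta_0<\min(\gamma,T)$ so that

$$C_2\int_I\big(1+\|h\|_{k-1}^2\big)\,dt<\gamma^2$$

for every interval $I\subset[0,T]$ of length less than $\delta_0$.

Under the hypotheses of the Claim, the right side of (10) is less than $5e^{C_1}\gamma^2<(\varepsilon/3)^2$. By continuity, $\|r\|_k$ never reaches $1$, and (10) holds on all of $[t_0,t_0+\delta]$.

Since $U(1)=0$, we have $z(t_0+\delta)=Z_0+d+r(t_0+\delta)$. Hence

$$\|z(t_0+\delta)-z_1\|_k\le\|Z_0-z_*\|_k+\|z_*+d-z_1\|_k+\|r(t_0+\delta)\|_k<\varepsilon.$$

This proves the Claim and Theorem 1. ∎

**Remark 5 (Navier–Stokes).** Suppose that $g=0$ and that the initial and target temperatures vanish. Then $z_1-z_*$ has zero temperature component. Since $\mathcal G$ acts componentwise, $d$ can be built from velocity kicks alone. Thus $\eta=0$ and $\theta\equiv0$.

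Theorem 1 therefore holds for the Navier–Stokes equations on $\mathbb T^2$, with at most 33 forces that are supported in $\omega$ and independent of the viscosity. As in [R], these forces are not all divergence-free. Agrachev's original formulation [A] requires divergence-free forces, and we make no claim about that version.
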